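\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\dG}{\mathrm{d}\Gamma}

\title[A short proof of the two-term expansion]{A short proof of the two-term
expansion of the ground state density matrix of a mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam and Napi\'orkowski determined the one-body density matrix of the ground
state of $N$ mean-field bosons on a torus, up to an error $o(1)$ in trace norm.
We give a short, self-contained proof of their theorem under the same
assumptions. It rests on one commutator computation, and it uses neither unitary
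transformations of the Hamiltonian nor the second order of the ground state
energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bT^d$ be the unit torus in dimension $d\ge 1$, and let $N\ge 2$. We study
the mean-field Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\end{equation}
on $\gH^N=L^2_{\rm sym}((\bT^d)^N)$. The potential $w$ is real, even and of the
form
\begin{equation}\label{eq:w}
w(x)=\sum_{p\in2\pi\bZ^d}\widehat w(p)e^{ip\cdot x},\qquad
0\le\widehat w\in\ell^1(2\pi\bZ^d).
\end{equation}
Thus $\widehat w$ is even and $|w|\le w(0)=\sum_p\widehat w(p)$. All momenta
below belong to $2\pi\bZ^d$, and $C$ denotes constants that depend only on $d$
and $w$.

A Schr\"odinger operator with a bounded real potential on a torus is
self-adjoint on the domain of the Laplacian, and its lowest eigenvalue is
simple, with a positive eigenfunction (see \cite[Section XIII.12]{RS}). For
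\eqref{eq:HN} this eigenfunction is necessarily symmetric. We denote it by
$\Psi_N$, with $\|\Psi_N\|=1$, and write $E_N$ for its energy. The object of
interest is the one-body density matrix, the non-negative operator of trace $N$
on $L^2(\bT^d)$ given by
\[
\gamma^{(1)}_{\Psi_N}(x,y)=N\int_{(\bT^d)^{N-1}}\Psi_N(x,x_2,\dots,x_N)\,
\overline{\Psi_N(y,x_2,\dots,x_N)}\,dx_2\cdots dx_N .
\]

\subsection{Main result}
Let $u_p(x)=e^{ip\cdot x}$, and for $p\ne0$ put
\[
e_p=\sqrt{p^4+2p^2\widehat w(p)},\qquad
\alpha_p=\frac{\widehat w(p)}{p^2+\widehat w(p)+e_p},\qquad
\gamma_p=\frac{\alpha_p}{\sqrt{1-\alpha_p^2}} .
\]

\begin{theorem}[Two-term expansion]\label{thm:main}
If $w$ satisfies \eqref{eq:w}, then for every $N\ge2$,
\[
\Tr\Big|\gamma^{(1)}_{\Psi_N}-\Big(N-\sum_{p\ne0}\gamma_p^2\Big)
|u_0\rangle\langle u_0|-\sum_{p\ne0}\gamma_p^2|u_p\rangle\langle u_p|\Big|
\le CN^{-1/(d+2)} .
\]
In particular, the left side tends to $0$ as $N\to\infty$.
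\end{theorem}

The convergence to $0$ is the main theorem of Nam and Napi\'orkowski
\cite[Theorem 1]{NN}, and our contribution is the proof. The rate comes at no
extra cost, and we do not claim that it is optimal. Apart from the textbook fact
used above to define $\Psi_N$, no result from the literature is assumed.

\subsection{Bogoliubov's approximation}
We use the bosonic creation and annihilation operators, with
$[a(f),a^*(g)]=\langle f,g\rangle$, and abbreviate $a_p=a(u_p)$. Inner products
are linear in the second entry. For a one-body operator $A$, let
$\dG(A)=\sum_{j=1}^NA_j$ on $\gH^N$. Then
\[
\dG(|f\rangle\langle g|)=a^*(f)a(g),\qquad [\dG(A),\dG(B)]=\dG([A,B]).
\]
With $P=|u_0\rangle\langle u_0|$ and $Q=1-P$, the kinetic energy and the number
of excited particles are
\[
T=\dG(-\Delta)=\sum_{p\ne0}p^2a_p^*a_p,\qquad
\cN_+=\dG(Q)=\sum_{p\ne0}a_p^*a_p=N-a_0^*a_0 .
\]

The numbers $\gamma_p^2$ come from Bogoliubov's theory \cite{Bog}, in which
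$H_N$ is replaced, up to a constant, by
\[
\bH_{\rm Bog}=\sum_{p\ne0}\Big((p^2+\widehat w(p))a_p^*a_p
+\frac12\widehat w(p)(a_p^*a_{-p}^*+a_pa_{-p})\Big).
\]
The operator $b_p=a_p+\alpha_pa_{-p}^*$ satisfies $[b_p,\bH_{\rm Bog}]=e_pb_p$.
It lowers the energy by $e_p>0$, so it annihilates the ground state $\Omega$ of
$\bH_{\rm Bog}$. Hence $\|a_p\Omega\|^2=\alpha_p^2(\|a_{-p}\Omega\|^2+1)$ for all
$p\ne 0$, which gives $\|a_p\Omega\|^2=\gamma_p^2$.

Seiringer \cite{Sei} justified this approximation for the low-lying eigenvalues
of $H_N$. Lewin, Nam, Serfaty and Solovej \cite{LNSS} treated a larger class of
models and proved convergence of the ground state, which yields the limit of
$Q\gamma^{(1)}_{\Psi_N}Q$. The proof in \cite{NN} takes this limit from
\cite{LNSS}, and then controls $P\gamma^{(1)}_{\Psi_N}Q$ by conjugating $H_N$
with an excitation map, a quadratic transformation and a cubic transformation.

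It has since been noticed that the cross term vanishes by translation
invariance; see Bo{\ss}mann, Petrat and Seiringer
\cite[comment on Eq.~(3.15)]{BPS}, and Brennecke, Lee and Nam \cite{BLN} for the
Gross--Pitaevskii regime. The shortest earlier route to the two-term expansion
known to us combines this observation with \cite{LNSS}, or with the operator
bounds of \cite{Sei}. The work then lies in the diagonal terms. One compares
$H_N$ with a quadratic Hamiltonian from above and from below, determines $E_N$
up to $o(1)$, and recovers the state from the energy. In \cite{Sei} the
comparison takes a second moment estimate and the analysis of a
number-conserving Bogoliubov transformation. In \cite{LNSS} it takes the
excitation map and a localization in $\cN_+$.

\subsection{Outline of the proof}
We also use translation invariance, but we skip the comparison of Hamiltonians.
Instead, the argument given above for $\Omega$ is applied directly to $\Psi_N$,
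with $b_p$ replaced by
\[
c_p=a_0^*a_p+\alpha_pa_{-p}^*a_0,\qquad p\ne0 .
\]
All errors are measured in one way. Let $\|\Phi\|_+=\|(\cN_++1)^{1/2}\Phi\|$. For
operators $X,Y$ on $\gH^N$, possibly depending on a momentum, we write
\begin{equation}\label{eq:simeq}
X\simeq Y\quad\text{if}\quad
|\langle\Phi,(X-Y)\Phi'\rangle|\le C\|\Phi\|_+\|\Phi'\|_+
\quad\text{for all }\Phi,\Phi'\in\gH^N .
\end{equation}

\medskip
\noindent
{\bf Step 1 (Ground state estimates).} If $[X,H_N]\simeq eX$ with $e\ge1$, then
$\|X\Psi_N\|\le C$. The reason is that the energy cannot be lowered below $E_N$.

\medskip
\noindent
{\bf Step 2 (Linearized equation of motion).} One formula for the commutator of
$\dG(A)$ with the interaction gives both $[c_p,H_N]\simeq e_pc_p$ and
$[\cN_+,H_N]\simeq 0\simeq\cN_+$. By Step 1, the vectors $c_p\Psi_N$ and
$\cN_+\Psi_N$ are bounded.

\medskip
\noindent
{\bf Step 3 (Occupation numbers).} Let $n_p=\|a_p\Psi_N\|^2$. The two summands of
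$c_p\Psi_N$ have squared norms $Nn_p+O(1)$ and $N\alpha_p^2(n_p+1)+O(1)$. Their
sum can be bounded only if $n_p\to\gamma_p^2$.

\medskip
The ingredients have a history. Up to normalization, $c_p$ is the operator used
to complete the square in \cite[Section 3]{Sei}, and Lemma \ref{lem:Onsager} is
Onsager's argument as presented in \cite[Lemma 1]{Sei}. Linearizing commutator
equations is a classical heuristic of many-body physics; see Rowe \cite{Rowe}.
The identity behind Step 1 is the analogue of the pull-through formula of quantum
field theory; see e.g.\ \cite{Ger}. Moments of $\cN_+$ were bounded by means of
commutators and the eigenvalue equation in \cite{Nam,NN,NR}. The point we add is
that the same reasoning, applied to $c_p$, identifies the limit of every $n_p$.

The longer methods give information that ours does not, such as the excitation
spectrum \cite{Sei,LNSS}, the first correction to Bogoliubov's energy and wave
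function \cite[Theorem 2]{NN}, and expansions to all orders \cite{BPS}. We
neither use nor reprove those results.

\subsection*{Organization of the paper}
Steps 1, 2 and 3 are carried out in Sections \ref{sec:gs}, \ref{sec:eom} and
\ref{sec:proof}.

\section{Ground state estimates}\label{sec:gs}

We start by writing the interaction as a sum of squares. Define the
multiplication operators
\[
\rho_k=\dG(e^{ik\cdot x})=\sum_{j=1}^Ne^{ik\cdot x_j},\qquad
V=\frac1{2(N-1)}\sum_{k\ne0}\widehat w(k)\rho_{-k}\rho_k\ge0 .
\]
The series converges in operator norm, as $\|\rho_k\|\le N$. Since
$\rho_{-k}\rho_k=N+\sum_{i\ne j}e^{ik\cdot(x_i-x_j)}$, the interaction in
\eqref{eq:HN} differs from $V$ by a constant. Therefore
\begin{equation}\label{eq:TV}
H_N-E_N=T+V-\lambda_N,\qquad \lambda_N=\inf\sigma(T+V).
\end{equation}

\begin{lemma}[Onsager's bound]\label{lem:Onsager}
On $\gH^N$ we have $\cN_+\le T\le H_N-E_N+w(0)$.
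\end{lemma}

\begin{proof}
The first inequality holds because $p^2\ge1$ for $p\ne0$. Testing $T+V$ with the
constant function gives
$\lambda_N\le\frac N{2(N-1)}\sum_{k\ne0}\widehat w(k)\le w(0)$. The second
inequality now follows from \eqref{eq:TV} and $V\ge0$.
\end{proof}

\begin{lemma}[Approximate lowering operators]\label{lem:lowering}
Let $X$ be a bounded operator on $\gH^N$ that preserves the domain of $T$. If
$[X,H_N]\simeq eX$ for some $e\ge1$, then $\|X\Psi_N\|\le C$. The bound depends
only on $w(0)$ and on the constant in \eqref{eq:simeq}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Onsager} and $H_N\ge E_N$ we have $\cN_++1\le C(H_N-E_N+1)$. In
particular, $\|\Psi_N\|_+\le C$. Let $\Phi=X\Psi_N$. The equation
$H_N\Psi_N=E_N\Psi_N$ gives
\[
(H_N-E_N+e)\Phi=(eX-[X,H_N])\Psi_N .
\]
Hence
\[
\|\Phi\|_+^2\le C\langle\Phi,(H_N-E_N+e)\Phi\rangle
=C\langle\Phi,(eX-[X,H_N])\Psi_N\rangle\le C\|\Phi\|_+\|\Psi_N\|_+ ,
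\]
and so $\|\Phi\|\le\|\Phi\|_+\le C$.
\end{proof}

\section{Linearized equation of motion}\label{sec:eom}

In this section we check the hypothesis of Lemma \ref{lem:lowering} for $\cN_+$
and $c_p$. Both preserve the domain of $T$: the first commutes with $T$, and each
summand of the second is bounded and shifts the eigenvalues of $T$ by $\pm p^2$.
We need the following standard bound.

\begin{lemma}[Fluctuations]\label{lem:fluct}
If $B$ is a bounded operator on $L^2(\bT^d)$ with $\langle u_0,Bu_0\rangle=0$,
then
\[
\|\dG(B)\Phi\|\le2\sqrt N\,\|B\|\,\|\Phi\|_+\qquad\text{for all }\Phi\in\gH^N .
\]
\end{lemma}

\begin{proof}
Split $B=BQ+BP$. By the Cauchy--Schwarz inequality,
\[
\|\dG(BQ)\Phi\|\le\|B\|\sum_{j=1}^N\|Q_j\Phi\|
\le\sqrt N\,\|B\|\,\|\cN_+^{1/2}\Phi\| .
\]
Next, $\dG(BP)=a^*(f)a_0$ with $f=Bu_0\perp u_0$. The operators $a_0^*a_0\le N$
and $a^*(f)a(f)\le\|f\|^2\cN_+$ commute, so
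\[
\|\dG(BP)\Phi\|^2
=\big\langle\Phi,a_0^*a_0\big(a^*(f)a(f)+\|f\|^2\big)\Phi\big\rangle
\le N\|B\|^2\|\Phi\|_+^2 . \qedhere
\]
\end{proof}

\begin{lemma}[Commutators]\label{lem:comm}
We have $[\cN_+,H_N]\simeq0$, and $[c_p,H_N]\simeq e_pc_p$ uniformly in $p\ne0$.
\end{lemma}

\begin{proof}
Let $X=\dG(A)$ with $\|A\|\le1$. For $k\ne0$, set
\[
m_k=\langle u_0,[A,e^{ik\cdot x}]u_0\rangle
=\langle u_0,Au_k\rangle-\langle u_{-k},Au_0\rangle,\qquad
B_k=[A,e^{ik\cdot x}]-m_k .
\]
Then $|m_k|\le2$, $\|B_k\|\le4$ and $[X,\rho_k]=Nm_k+\dG(B_k)$. By the Leibniz
rule and the evenness of $\widehat w$,
\begin{align*}
[X,V]&=\frac1{2(N-1)}\sum_{k\ne0}\widehat w(k)
\Big(\rho_{-k}[X,\rho_k]+[X,\rho_k]\rho_{-k}\Big)\\
&=\frac N{N-1}\sum_{k\ne0}\widehat w(k)m_k\rho_{-k}
+\frac1{2(N-1)}\sum_{k\ne0}\widehat w(k)
\Big(\rho_{-k}\dG(B_k)+\dG(B_k)\rho_{-k}\Big).
\end{align*}
Lemma \ref{lem:fluct} applies to $e^{\pm ik\cdot x}$, $B_k$ and $B_k^*$. The
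matrix element of the last bracket between $\Phi$ and $\Phi'$ is therefore
bounded by
\[
\|\rho_k\Phi\|\,\|\dG(B_k)\Phi'\|+\|\dG(B_k^*)\Phi\|\,\|\rho_{-k}\Phi'\|
\le32N\|\Phi\|_+\|\Phi'\|_+ .
\]
As $\widehat w\in\ell^1$, the second term of $[X,V]$ is $\simeq0$. In the first
term we may replace $N/(N-1)$ by $1$, because $\|\rho_{-k}\|\le N$. Thus
\begin{equation}\label{eq:linear}
[\dG(A),V]\simeq\sum_{k\ne0}\widehat w(k)m_k\rho_{-k}.
\end{equation}

\noindent
{\bf The operator $\cN_+$.} For $A=Q$ all $m_k$ vanish. Since $[\cN_+,T]=0$, the
first claim follows from \eqref{eq:TV} and \eqref{eq:linear}.

\medskip
\noindent
{\bf The operator $c_p$.} Here
$A=|u_0\rangle\langle u_p|+\alpha_p|u_{-p}\rangle\langle u_0|$, so that $\|A\|=1$
and $m_k=(1-\alpha_p)\delta_{k,p}$. Moreover,
\[
\rho_{-p}=\sum_qa_{q-p}^*a_q\simeq a_0^*a_p+a_{-p}^*a_0,
\]
because $\sum_{q\ne0,p}\|a_{q-p}\Phi\|\,\|a_q\Phi'\|\le\|\Phi\|_+\|\Phi'\|_+$.
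Adding $[c_p,T]=p^2(a_0^*a_p-\alpha_pa_{-p}^*a_0)$ to \eqref{eq:linear}, we get
\[
[c_p,H_N]\simeq\big(p^2+(1-\alpha_p)\widehat w(p)\big)a_0^*a_p
+\big((1-\alpha_p)\widehat w(p)-\alpha_pp^2\big)a_{-p}^*a_0 .
\]
The second coefficient equals $\alpha_pe_p$ by the definition of $\alpha_p$. The
first equals $e_p$, since $\widehat w(p)^2=(p^2+\widehat w(p))^2-e_p^2$ implies
$\alpha_p\widehat w(p)=p^2+\widehat w(p)-e_p$. So the right side is $e_pc_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Write $\langle X\rangle=\langle\Psi_N,X\Psi_N\rangle$ and
$n_p=\langle u_p,\gamma^{(1)}_{\Psi_N}u_p\rangle=\langle a_p^*a_p\rangle$.

\medskip
\noindent
{\bf Off-diagonal terms.} The Hamiltonian is invariant under a common translation
of all particles, and under $(x_1,\dots,x_N)\mapsto(-x_1,\dots,-x_N)$. By
uniqueness, so is its positive ground state. Hence $\gamma^{(1)}_{\Psi_N}$
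commutes with the translations and with the reflection, which means that
\begin{equation}\label{eq:diag}
\gamma^{(1)}_{\Psi_N}=\Big(N-\sum_{p\ne0}n_p\Big)|u_0\rangle\langle u_0|
+\sum_{p\ne0}n_p|u_p\rangle\langle u_p|,\qquad n_{-p}=n_p .
\end{equation}

\noindent
{\bf Diagonal terms.} By definition $\cN_+\simeq0$, so Lemma \ref{lem:comm} gives
$[\cN_+,H_N]\simeq\cN_+$. We can thus use Lemma \ref{lem:lowering} with
$(X,e)=(\cN_+,1)$ and with $(X,e)=(c_p,e_p)$, where $e_p\ge p^2\ge1$. This yields
\begin{equation}\label{eq:key}
\langle\cN_+^2\rangle\le C,\qquad \|c_p\Psi_N\|\le C\quad\text{for all }p\ne0 .
\end{equation}
The operators $a_{\pm p}^*a_{\pm p}$ commute with $\cN_+$ and are bounded by it.
By the first bound in \eqref{eq:key} we therefore have, uniformly in $p\ne0$,
\begin{align*}
\|a_0^*a_p\Psi_N\|^2&=\big\langle(N+1-\cN_+)a_p^*a_p\big\rangle=Nn_p+O(1),\\
\|a_{-p}^*a_0\Psi_N\|^2&=\big\langle(N-\cN_+)(a_{-p}^*a_{-p}+1)\big\rangle
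=N(n_p+1)+O(1).
\end{align*}
By the second bound in \eqref{eq:key} and the triangle inequality, the numbers
$\|a_0^*a_p\Psi_N\|$ and $\alpha_p\|a_{-p}^*a_0\Psi_N\|$ differ by $O(1)$. Both
are $O(\sqrt N)$, as $n_p\le\langle\cN_+\rangle\le C$. Their squares then differ
by $O(\sqrt N)$, that is,
\[
(1-\alpha_p^2)\,|n_p-\gamma_p^2|=|n_p-\alpha_p^2(n_p+1)|\le CN^{-1/2}.
\]
Note that $0\le\gamma_p\le\alpha_p/(1-\alpha_p)\le\widehat w(p)/p^2$. In
particular $(1-\alpha_p^2)^{-1}=1+\gamma_p^2\le C$, and we arrive at
\begin{equation}\label{eq:np}
|n_p-\gamma_p^2|\le CN^{-1/2}\qquad\text{for all }p\ne0 .
\end{equation}

\noindent
{\bf Conclusion.} The bound on $\gamma_p$ gives $\sum_{p\ne0}p^2\gamma_p^2\le C$,
and Lemma \ref{lem:Onsager} gives $\sum_{p\ne0}p^2n_p=\langle T\rangle\le w(0)$.
Let $L\ge1$. We use these two estimates for $|p|>L$, and \eqref{eq:np} for
$|p|\le L$. By \eqref{eq:diag}, the trace norm in Theorem \ref{thm:main} equals
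\[
\Big|\sum_{p\ne0}(n_p-\gamma_p^2)\Big|+\sum_{p\ne0}|n_p-\gamma_p^2|
\le2\sum_{p\ne0}|n_p-\gamma_p^2|\le CL^dN^{-1/2}+CL^{-2}.
\]
The choice $L=N^{1/(2d+4)}$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} N.~N. Bogoliubov, On the theory of superfluidity,
\emph{J. Phys. (USSR)} 11 (1947), 23--32.

\bibitem{BPS} L. Bo{\ss}mann, S. Petrat and R. Seiringer, Asymptotic expansion of
low-energy excitations for weakly interacting bosons, \emph{Forum Math. Sigma} 9
(2021), e28. arXiv:2006.09825.

\bibitem{BLN} C. Brennecke, J. Lee and P.~T. Nam, Second order expansion of Gibbs
state reduced density matrices in the Gross--Pitaevskii regime, arXiv:2310.05448.

\bibitem{Ger} C. G\'erard, On the existence of ground states for massless
Pauli--Fierz Hamiltonians, \emph{Ann. Henri Poincar\'e} 1 (2000), 443--459.

\bibitem{LNSS} M. Lewin, P.~T. Nam, S. Serfaty and J.~P. Solovej, Bogoliubov
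spectrum of interacting Bose gases, \emph{Comm. Pure Appl. Math.} 68 (2015),
413--471.

\bibitem{Nam} P.~T. Nam, Binding energy of homogeneous Bose gases,
\emph{Lett. Math. Phys.} 108 (2018), 141--159.

\bibitem{NN} P.~T. Nam and M. Napi\'orkowski, Two-term expansion of the ground
state one-body density matrix of a mean-field Bose gas, \emph{Calc. Var. Partial
Differential Equations} 60 (2021), article 99. arXiv:2010.03595.

\bibitem{NR} P.~T. Nam and S. Rademacher, Exponential bounds of the condensation
for dilute Bose gases, arXiv:2307.10622.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{Rowe} D.~J. Rowe, Equations-of-motion method and the extended shell
model, \emph{Rev. Mod. Phys.} 40 (1968), 153--166.

\bibitem{Sei} R. Seiringer, The excitation spectrum for weakly interacting
bosons, \emph{Comm. Math. Phys.} 306 (2011), 565--578. arXiv:1008.5349.

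\end{thebibliography}

\end{document}
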